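\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\ICoh}{\on{IndCoh}}
\newcommand{\Sph}{\on{Sph}}
\newcommand{\LS}{\on{LS}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Diff}{\on{Diff}}
\newcommand{\Maps}{\on{Maps}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Mfld}{\mathsf{Mfld}}
\newcommand{\Disk}{\mathsf{Disk}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\DGCat}{\mathsf{DGCat}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
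\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hto}{\hookrightarrow}

\title[Chiral homology via Poincar\'e duality]
{The chiral homology of the spherical category via Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an affine algebraic group in characteristic zero and $X$ a closed
Riemann surface. A theorem of Beraldo identifies the topological chiral homology
$\int_X\Sph_G$ of the spherical category with the monoidal DG category
$\HH(\LS_G(X))$. The known proofs cut $X$ into pieces and rest on an excision
theorem for the sheaf theory $\ICoh_0$. We give a short proof that evaluates the
defining colimit directly. After extending scalars to $\QCoh(\LS_G(X))$, it becomes
a colimit of algebras in that one category, and the PBW theorem reduces its
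computation to Poincar\'e duality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

Fix a field $\Bbbk$ of characteristic zero and an affine algebraic group $G$ over
$\Bbbk$. For a finite space $K$, write $\LS_G(K):=\Maps(K,BG)$ for the derived stack
of Betti $G$-local systems on $K$. The \emph{spherical category} of $G$ is
\[
\Sph_G:=\ICoh(\LS_G(S^2)).
\]
Pull-push along three-dimensional pairs of pants makes it a framed $E_3$-monoidal
DG category. Its topological chiral homology over an oriented surface is therefore
a monoidal DG category.

\subsubsection{}
For a quasi-smooth stack $S$, let $\HH(S)\subseteq\ICoh((S\times S)^\wedge_S)$ be the
full subcategory of objects whose $!$-restriction to the diagonal lies in
$\QCoh(S)\subseteq\ICoh(S)$. It is monoidal under convolution \cite{centerH}.
The purpose of this note is to give a short proof of the following result.

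\begin{thm}[{Beraldo, \cite[Theorem 1.1]{Ber}}]\label{thm:main}
Let $G$ be any affine algebraic group over $\Bbbk$ and $X$ any closed Riemann
surface. Then, naturally and as monoidal DG categories,
\[
\int_X\Sph_G\simeq\HH(\LS_G(X)).
\]
\end{thm}

\subsubsection{}
Here is the argument in outline. Put $S=\LS_G(X)$. The left side is the colimit of
the categories $\Sph_G^{\otimes\pi_0U}$ over disjoint unions of disks $U\subseteq X$.
Between $\Sph_G^{\otimes\pi_0U}$ and $\HH(S)$ sits a third category $\cH(U,X)$, made
of sheaves on the stack of pairs of local systems on $X$ that are identified outside
$U$. The natural monoidal comparison functor factors as
\[
\colim_U\Sph_G^{\otimes\pi_0U}
\xrightarrow{\ \alpha\ }
\colim_U\Big(\QCoh(S)\underset{\QCoh(\LS_G(U))}{\otimes}\Sph_G^{\otimes\pi_0U}\Big)
\xrightarrow{\ \beta\ }
\colim_U\cH(U,X)
\xrightarrow{\ \gamma\ }
\HH(S).
\]
The functor $\alpha$ is an equivalence because the colimit is sifted and
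$\int_X\QCoh(BG)\simeq\QCoh(S)$. The functor $\beta$ is an equivalence term by term,
by base change. Finally, $\cH(U,X)$ consists of modules over an algebra in
$\QCoh(S)$ with associated graded $\Sym(C_*(U,\mathfrak g)[-2])$, where
$\mathfrak g$ is the universal adjoint local system. The same holds for $\HH(S)$,
with $U=X$. Since $X$ is the homotopy colimit of the $U$, the functor $\gamma$ is
an equivalence.

\subsection{Relation to earlier work}

\subsubsection{}
The proof in \cite{Ber} rests on an excision theorem for the sheaf theory $\ICoh_0$
of \cite{AG}. That theorem is obtained by identifying a bar construction with a
\v{C}ech nerve and applying the tensor product and descent theorems of
\cite{centerH}. One then treats the circle and the pair of pants, and concludes by
comparing two functors on the bordism category of surfaces. Ho and Li \cite{HL}
prove a much more general theorem. Their argument also goes through excision, with
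the Ayala--Francis characterization of chiral homology \cite{AF} replacing the
case-by-case analysis.

The proof below needs neither excision nor descent for $\ICoh_0$, and no
decomposition of $X$. From \cite{Ber,centerH,HL} we take only definitions. Our
inputs are the formula of \cite{BFN} for $\QCoh$ of a mapping stack and the
foundations in \cite{GR,HA}, all of which underlie the earlier proofs as well.

\subsubsection{}
Several ideas are borrowed. Working linearly over $\QCoh$ is a key device of
\cite{Ber}. The monadic description of $\ICoh_0$ and its compatibility with tensor
products are in \cite{centerH}; we reprove the cases that we need. The treatment of
$\gamma$ is the Betti counterpart of an argument of Rozenblyum \cite{Roz}, who
compares two monads on a de Rham moduli space by passing to the associated graded
of the PBW filtration. The analogy between his theorem and Theorem~\ref{thm:main}
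is already pointed out in \cite{Ber}. Related computations for algebras, rather
than categories, appear in \cite{Knu} for enveloping algebras and in \cite{FGK} for
principal parts on Betti mapping stacks. What we add is the reduction, through
$\alpha$ and $\beta$, of the categorical statement to a computation of this kind.

\subsection{Structure of the paper}

Section~\ref{sec:background} states the general results that we use. In
Section~\ref{sec:pairs} we construct the comparison functor, for more general
stacks and dimensions since this costs nothing. Section~\ref{sec:proof} shows that
it is an equivalence, and Section~\ref{sec:surfaces} specializes to
Theorem~\ref{thm:main}.

\section{Notation and background}\label{sec:background}

Categories are $\infty$-categories. DG categories are presentable, and the
morphisms of $\DGCat$ are the continuous functors.

\subsection{Topology}

\subsubsection{}\label{sss:disks}
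A \emph{manifold} $W$ is the interior of a compact oriented smooth manifold, whose
possibly empty boundary is denoted $\partial W$. Manifolds of dimension $n$, with
spaces of oriented open embeddings, form a category $\Mfld_n$, symmetric monoidal
under disjoint union. A \emph{multi-disk} is a finite disjoint union of copies of
$\RR^n$.

For $X\in\Mfld_n$, let $\Disk(X)\subseteq(\Mfld_n)_{/X}$ be the full subcategory of
multi-disks. It is sifted, and the poset of open multi-disks in $X$ is cofinal in
it \cite[Propositions 5.5.2.15 and 5.5.2.13]{HA}. The multi-disks containing a given
point form a cofiltered poset, so the Seifert--van Kampen theorem
\cite[Theorem A.3.1]{HA} gives an equivalence of spaces
\begin{equation}\label{eq:colimU}
\colim_{U\in\Disk(X)}U\xrightarrow{\ \simeq\ }X.
\end{equation}

\subsubsection{}
A framed $E_{n+1}$-monoidal DG category is a symmetric monoidal functor $\cA$ from
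multi-disks of dimension $n+1$ to $\DGCat$. Since $\RR$ is an associative algebra
in $\Mfld_1$, the product $U\times\RR$ is an algebra in $\Mfld_{n+1}$, functorially
in $U\in\Mfld_n$. The chiral homology of $\cA$ over $X\in\Mfld_n$ is the monoidal
DG category
\begin{equation}\label{eq:defint}
\int_X\cA:=\colim_{U\in\Disk(X)}\cA(U\times\RR).
\end{equation}
This colimit of monoidal DG categories is sifted, hence is computed in $\DGCat$.

\subsubsection{}
For an embedding $V\hto W$ in $\Mfld_{n+1}$, let $W\ominus V$ be the homotopy limit
of the spaces $W\setminus K$ over compact subsets $K\subseteq V$. It is a finite
space, equivalent to $W\setminus K$ for $K$ the complement in $V$ of an open collar
of $\partial V$. Thus $W\ominus\emptyset=W$ and $W\ominus W\simeq\partial W$.
For $V\hto V'\hto W\hto W'$ we have
\begin{equation}\label{eq:pushout}
W'\ominus V\simeq(W\ominus V)\underset{W\ominus V'}{\sqcup}(W'\ominus V').
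\end{equation}
Indeed, for compact $K\subseteq K'\subseteq W$, the open sets $W\setminus K$ and
$W'\setminus K'$ cover $W'\setminus K$ and meet in $W\setminus K'$.

Let $\cL$ be a local system on $W$ with values in a DG category. Its chains $C_*$
and cochains $C^*$ on a space over $W$ are its colimit and limit over that space.
\emph{Poincar\'e duality} states that, naturally in the open submanifold
$V\subseteq W$,
\begin{equation}\label{eq:PD}
\on{fib}\big(C^*(W,\cL)\to C^*(W\ominus V,\cL)\big)=C^*_c(V,\cL)
\simeq C_*(V,\cL)[-n-1].
\end{equation}

\subsection{Formal algebraic geometry}

\subsubsection{}
A \emph{stack} is a quasi-compact derived algebraic stack with affine diagonal,
locally of finite presentation over $\Bbbk$. It is \emph{bounded} if it is
eventually coconnective; quasi-smooth stacks are bounded. It is \emph{perfect} if
$\QCoh$ is the ind-completion of the category of perfect complexes; $BG$ is perfect
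\cite[Corollary 3.22]{BFN}.

For a perfect stack $Y$ and a finite space $K$, the stack $Y^K:=\Maps(K,Y)$ is
perfect and the canonical functor
\begin{equation}\label{eq:BFN}
K\otimes\QCoh(Y)\longrightarrow\QCoh(Y^K)
\end{equation}
is an equivalence \cite[Corollaries 3.25 and 4.12]{BFN}. The left side is the
colimit of the constant $K$-indexed diagram of symmetric monoidal DG categories.

\subsubsection{}\label{sss:corr}
Our prestacks are locally almost of finite type and admit deformation theory. A
\emph{nil-isomorphism} is a map that is an isomorphism on reduced test schemes. The
formal completion of $S\to T$ is $T^\wedge_S:=T\times_{T_\dR}S_\dR$. Its formation
commutes with finite limits of arrows, and $S\to T^\wedge_S$ is a nil-isomorphism
with relative tangent complex $\TT_{S/T}$.

Let $\Corr$ be the category of prestacks and correspondences
$Z_0\xleftarrow{f}Z_{01}\xrightarrow{g}Z_1$ in which $g$ is a nil-isomorphism. Its
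$m$-simplices are the \emph{grids} $(Z_{ab})_{0\le a\le b\le m}$, with maps
$Z_{a,b+1}\to Z_{ab}$ and nil-isomorphisms $Z_{ab}\to Z_{a+1,b}$ forming cartesian
squares. We use three facts about ind-coherent sheaves.

\begin{enumerate}
\item[(I1)] $\ICoh$ is a functor $\Corr\to\DGCat$, lax symmetric monoidal via
$\boxtimes$, which sends the correspondence above to $g_*f^!$. For a
nil-isomorphism $g$, the functor $g^!$ is conservative and right adjoint to $g_*$.
The base change isomorphisms are obtained by adjunction from the evident
isomorphisms between $!$-pullbacks. See \cite[Vol.~II, Ch.~3, \S\S3--6]{GR} and
\cite[Vol.~I, Ch.~9]{GR}.

\item[(I2)] The functor $\Upsilon=-\otimes\omega_S:\QCoh(S)\to\ICoh(S)$ is
continuous and symmetric monoidal, and it takes $*$-pullbacks to $!$-pullbacks. It
is fully faithful if $S$ is a bounded stack \cite[\S10.3]{ICoh}. In that case we
regard $\QCoh(S)$ as a full subcategory of $\ICoh(S)$, closed under colimits and
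extensions.

\item[(I3)] (PBW) For a nil-isomorphism $i:S\to Z$, the monad
$\Diff_{S/Z}:=i^!i_*$ has an exhaustive increasing filtration, indexed by $p\ge0$,
whose $p$-th graded piece is $\Sym^p(\TT_{S/Z})\overset{!}{\otimes}-$. The
filtration and this identification are functorial in $Z$ under $S$. See
\cite[Vol.~II, Ch.~9, Theorem 6.1.2]{GR}.
\end{enumerate}

For a map of stacks $S\to T$ with $S$ bounded, $\ICoh_0(T^\wedge_S)$ is defined as
the full subcategory of $\ICoh(T^\wedge_S)$ of objects whose $!$-pullback to $S$
lies in $\QCoh(S)$.

\subsection{Monads}

Call a morphism $L:\cQ\to\cC$ of $\DGCat$ \emph{affine} if its right adjoint $R$ is
continuous and conservative. Conservativity of $R$ is equivalent to the image of
$L$ generating $\cC$ under colimits.

If in addition $\cQ=\QCoh(S)$ for a perfect stack $S$, and $L$ is a map of left
$\cQ$-modules, we call $\cC$ an \emph{affine $\cQ$-module}. Then $R$ is
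$\cQ$-linear, because $\cQ$ is generated by dualizable objects. So the monad $RL$
is given by tensoring with the algebra $A(\cC):=RL(\mathcal O_S)\in\cQ$.

\begin{lem}\label{lem:monads}\leavevmode
\begin{enumerate}
\item[(a)] Let $\Phi:\cC\to\cC'$ be continuous, with $L$ and $\Phi L$ affine. If the
induced map of monads is an isomorphism, then $\Phi$ is an equivalence.
\item[(b)] If $L_1$ and $L_2$ are affine, so is $L_1\otimes L_2$, with right adjoint
$R_1\otimes R_2$. If $\cC$ is an affine $\QCoh(S)$-module and $r:S'\to S$ is a map
of perfect stacks, then $\QCoh(S')\otimes_{\QCoh(S)}\cC$ is an affine
$\QCoh(S')$-module with algebra $r^*A(\cC)$.
\item[(c)] For a sifted diagram $(\cC_j)$ of affine $\cQ$-modules and linear
functors under $\cQ$, the colimit is an affine $\cQ$-module. Its algebra is
$\colim_jA(\cC_j)$, computed in $\cQ$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the Barr--Beck--Lurie theorem \cite[Corollary 4.7.3.16]{HA}. For (b),
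note that adjunctions of continuous linear functors can be tensored, and that
generation under colimits survives tensoring. For (c), the functor
$A\mapsto\on{RMod}_A(\cQ)$, from algebras in $\cQ$ to $\cQ$-modules under $\cQ$, is
fully faithful and preserves colimits
\cite[Theorem 4.8.5.11 and Corollary 4.8.5.13]{HA}. By Barr--Beck--Lurie, its image
consists of the affine modules. Finally, sifted colimits of algebras are computed
in $\cQ$.
\end{proof}

\section{The spherical category of a pair of manifolds}\label{sec:pairs}

Fix $n\geq0$ and a bounded perfect stack $Y$. The case needed for
Theorem~\ref{thm:main} is $n=2$ and $Y=BG$.

\subsection{Pairs of pants}

\subsubsection{}\label{sss:pants}
For an embedding $V\hto W$ in $\Mfld_{n+1}$, set
\[
Z(V,W):=\big(Y^{W\ominus V}\big)^\wedge_{Y^W}.
\]
The extreme cases are $Z(\emptyset,W)=Y^W$ and
$Z(W,W)=(Y^{\partial W})^\wedge_{Y^W}$. For $V\hto V'\hto W\hto W'$, restriction of
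maps gives a square
\begin{equation}\label{eq:square}
\begin{tikzcd}
Z(V,W')\ar[r]\ar[d]&Z(V',W')\ar[d]\\
Z(V,W)\ar[r]&Z(V',W).
\end{tikzcd}
\end{equation}
Its horizontal arrows are nil-isomorphisms, and it is cartesian by
\eqref{eq:pushout}.

A chain of embeddings $W_0\hto\cdots\hto W_m$ thus gives a grid
$(Z(W_a,W_b))_{a\le b}$. By the isotopy extension theorem, the complements involved
form fiber bundles as the embeddings vary. Disjoint unions go to products. We obtain
a symmetric monoidal functor
\begin{equation}\label{eq:pants}
\Mfld_{n+1}\longrightarrow\Corr,\qquad W\mapsto Z(W,W).
\end{equation}
This is the \emph{pair of pants construction}, by which the monoidal structures of
\cite{Ber,HL} are defined.

\subsubsection{}
Let $\Pair\subseteq\on{Fun}([1],\Mfld_{n+1})$ be the full subcategory of arrows
$V\hto W$ with $Y^W$ bounded. It is closed under disjoint union. Passing to the
middle term of a correspondence turns \eqref{eq:pants} into a symmetric monoidal
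functor
\[
\Pair\longrightarrow\Corr,\qquad(V,W)\mapsto Z(V,W).
\]
In detail, a chain $(V_0,W_0)\to\cdots\to(V_m,W_m)$ is a diagram
$[m]\times[1]\to\Mfld_{n+1}$. In its image under \eqref{eq:pants}, the middle terms
of the arrows $(a,0)\to(b,1)$ form a grid $(Z(V_a,W_b))_{a\le b}$, which is the
required $m$-simplex. In particular, a morphism $(V,W)\to(V',W')$ goes to
\[
Z(V,W)\longleftarrow Z(V,W')\longrightarrow Z(V',W').
\]

\subsection{Passing to $\ICoh_0$}

For $(V,W)\in\Pair$, write $i:Y^W\to Z(V,W)$ for the canonical map, and put
\[
\cF(V,W):=\ICoh_0\big((Y^{W\ominus V})^\wedge_{Y^W}\big)\subseteq\ICoh(Z(V,W)).
\]

\begin{lem}\label{lem:F}\leavevmode
\begin{enumerate}
\item[(a)] The functor $i_*$ restricts to an affine functor
$\QCoh(Y^W)\to\cF(V,W)$, with right adjoint $i^!$.
\item[(b)] Pull-push and $\boxtimes$ make $\cF$ a symmetric monoidal functor
$\Pair\to\DGCat$.
\end{enumerate}
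\end{lem}

\begin{proof}
The relative tangent complex of $i$ is perfect. By (I2) and (I3), the monad
$i^!i_*$ therefore preserves $\QCoh(Y^W)$. So the adjunction $(i_*,i^!)$ restricts
as claimed, and $i^!$ is continuous and conservative by (I1). This proves (a).

By (a), $\cF(V,W)$ is generated under colimits by the objects $i_*E$ with
$E\in\QCoh(Y^W)$. The functor $i_*$ is induced by the morphism
$(\emptyset,W)\to(V,W)$, which is natural in the pair and compatible with disjoint
unions. On pairs of the form $(\emptyset,W)$, pull-push is just pullback and so
preserves $\QCoh$, as does $\boxtimes$. Hence pull-push and $\boxtimes$ send
generators to generators, and $\cF$ is a lax symmetric monoidal functor.

It remains to see that
$\boxtimes:\cF(V_1,W_1)\otimes\cF(V_2,W_2)\to\cF(V_1\sqcup V_2,W_1\sqcup W_2)$ is an
equivalence. By \eqref{eq:BFN} and Lemma~\ref{lem:monads}(b), both sides receive
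compatible affine functors from
$\QCoh(Y^{W_1})\otimes\QCoh(Y^{W_2})\simeq\QCoh(Y^{W_1\sqcup W_2})$. The map of
monads is an isomorphism, since $i_*$ and $i^!$ commute with $\boxtimes$. Now apply
Lemma~\ref{lem:monads}(a).
\end{proof}

Restricting $W\mapsto\cF(W,W)$ to multi-disks gives, by definition, the framed
$E_{n+1}$-monoidal DG category
\[
\Sph(Y,n):=\ICoh_0\big((Y^{S^n})^\wedge_Y\big).
\]

\subsection{The comparison functor}

\subsubsection{}\label{sss:H}
Let $U\hto M$ be an embedding of $n$-manifolds with $Y^M$ bounded. The pair
$(U\times\RR,M\times\RR)$ is an algebra in $\Pair$. Hence
\[
\cH(U,M):=\cF(U\times\RR,M\times\RR)
\]
is a monoidal DG category, functorially in the arrow $U\hto M$. For $U=\emptyset$
the multiplication is $\boxtimes$ followed by pullback to the diagonal, so that
\[
\cQ(M):=\cH(\emptyset,M)=(\QCoh(Y^M),\otimes).
\]
By Lemma~\ref{lem:F}(a), the monoidal functor $\cQ(M)\to\cH(U,M)$ makes $\cH(U,M)$
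an affine $\cQ(M)$-module.

\subsubsection{}
Let $X$ be an $n$-manifold with $Y^X$ bounded. By \eqref{eq:defint}, the
functoriality of $\cH$ provides a \emph{monoidal} functor
\begin{equation}\label{eq:comparison}
\int_X\Sph(Y,n)=\colim_{U\in\Disk(X)}\cH(U,U)\longrightarrow
\cH(X,X)=\ICoh_0\big((Y^{\partial(X\times\RR)})^\wedge_{Y^X}\big),
\end{equation}
natural in $X$.

\begin{thm}\label{thm:general}
The functor \eqref{eq:comparison} is an equivalence.
\end{thm}

\begin{rem}
Take for $X$ the interior of $M\times D^{n-d}$, where $M$ is compact of dimension
$d\le n$, possibly with boundary. Then Theorem~\ref{thm:general} gives the Stokes
formula of \cite[Claim 3.1]{Ber}, provided $Y$ and $Y^M$ are bounded. We do not
treat $d=n+1$ or unbounded stacks. Those cases play no role in
Theorem~\ref{thm:main} and are covered by \cite{HL}.
\end{rem}

\section{Computing the colimit}\label{sec:proof}

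We now prove Theorem~\ref{thm:general}. It is enough to do so for the underlying
DG categories. Colimits indexed by $U$ are taken over $\Disk(X)$.

Section~\ref{sss:H} gives a commutative diagram of monoidal functors, natural in
$U$:
\[
\begin{tikzcd}
\cQ(U)\ar[r]\ar[d]&\cH(U,U)\ar[d]\\
\cQ(X)\ar[r]&\cH(U,X)\ar[r]&\cH(X,X).
\end{tikzcd}
\]
Consequently \eqref{eq:comparison} factors as
\[
\colim_U\cH(U,U)\xrightarrow{\ \alpha\ }
\colim_U\Big(\cQ(X)\underset{\cQ(U)}{\otimes}\cH(U,U)\Big)\xrightarrow{\ \beta\ }
\colim_U\cH(U,X)\xrightarrow{\ \gamma\ }\cH(X,X).
\]
We show that each of the three arrows is an equivalence.

\subsection{Extension of scalars}

By \eqref{eq:colimU} and \eqref{eq:BFN}, the functor $\colim_U\cQ(U)\to\cQ(X)$ is
an equivalence. Here the colimit is first taken among symmetric monoidal DG
categories, but it is sifted, so it is also the colimit in $\DGCat$.

Write $\cH(U,U)=\cQ(U)\otimes_{\cQ(U)}\cH(U,U)$. Then $\alpha$ is the geometric
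realization, over $[m]\in\Delta^{\mathrm{op}}$, of the functors
\[
\colim_U\big(\cQ(U)\otimes\cQ(U)^{\otimes m}\otimes\cH(U,U)\big)\longrightarrow
\colim_U\big(\cQ(X)\otimes\cQ(U)^{\otimes m}\otimes\cH(U,U)\big).
\]
A sifted colimit of tensor products is the tensor product of the colimits of the
factors. So each of these functors is an equivalence, and therefore so is $\alpha$.

\subsection{Base change}

Fix $U$. We claim that
\begin{equation}\label{eq:basechange}
\cQ(X)\underset{\cQ(U)}{\otimes}\cH(U,U)\longrightarrow\cH(U,X)
\end{equation}
is an equivalence. Taking $V=\emptyset$, $V'=W=U\times\RR$ and $W'=X\times\RR$ in
\eqref{eq:square} gives a cartesian square
\[
\begin{tikzcd}
Y^X\ar[r,"j"]\ar[d,"r"']&Z(U\times\RR,X\times\RR)\ar[d,"\rho"]\\
Y^U\ar[r,"i"]&Z(U\times\RR,U\times\RR),
\end{tikzcd}
\]
and the functor $\cH(U,U)\to\cH(U,X)$ is $\rho^!$. By Lemmas~\ref{lem:monads}(b)
and~\ref{lem:F}(a), both sides of \eqref{eq:basechange} are affine
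$\cQ(X)$-modules. Viewed in $\ICoh(Y^X)$, their algebras are
$r^!i^!i_*\omega_{Y^U}$ and $j^!j_*\omega_{Y^X}$. The induced map between them is
\[
r^!i^!i_*\omega_{Y^U}\longrightarrow j^!\rho^!i_*\omega_{Y^U}
\simeq j^!j_*r^!\omega_{Y^U}=j^!j_*\omega_{Y^X},
\]
where the first arrow is obtained by adjunction from the base change isomorphism
$j_*r^!\simeq\rho^!i_*$. By (I1), that arrow is the evident isomorphism
$r^!i^!\simeq j^!\rho^!$. Lemma~\ref{lem:monads}(a) now proves the claim. Hence
$\beta$ is an equivalence.

\subsection{Poincar\'e duality}

\subsubsection{}
Put $S=Y^X$. For $U\in\Disk(X)$, and also for $U=X$, put
$Z_U=Z(U\times\RR,X\times\RR)$. The $Z_U$ form a diagram of nil-isomorphisms under
the fixed stack $S$, and the transition functors between the categories $\cH(U,X)$
are the pushforwards. So these categories form a diagram of affine
$\cQ(X)$-modules, whose diagram of algebras is $U\mapsto\Diff_{S/Z_U}(\omega_S)$.
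By Lemma~\ref{lem:monads}(a) and (c), $\gamma$ is an equivalence provided that
\[
\colim_U\Diff_{S/Z_U}(\omega_S)\longrightarrow\Diff_{S/Z_X}(\omega_S)
\]
is an isomorphism.

By (I3), this is a map of non-negatively and exhaustively filtered objects. It is
thus enough to check the graded pieces
$\colim_U\Sym^p(\TT_{S/Z_U})\to\Sym^p(\TT_{S/Z_X})$. As $\Sym^p$ commutes with sifted
colimits, we are reduced to showing that
\begin{equation}\label{eq:linear}
\colim_U\TT_{S/Z_U}\longrightarrow\TT_{S/Z_X}
\end{equation}
is an isomorphism.

\subsubsection{}
Let $\cL$ be the $\QCoh(S)$-valued local system $x\mapsto\on{ev}_x^*\TT_Y$ on
$X\simeq X\times\RR$. For a finite space $K$ over $X$, the pullback of $\TT_{Y^K}$
to $S$ maps naturally to $C^*(K,\cL)$. This map is an isomorphism: it is one when
$K$ is a point, and both sides take finite colimits in $K$ to limits. Applying this
to $K=X\times\RR$ and to $K=(X\times\RR)\ominus(U\times\RR)$, and using
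\eqref{eq:PD}, we get
\[
\TT_{S/Z_U}\simeq C^*_c(U\times\RR,\cL)\simeq C_*(U,\cL)[-n-1],
\]
naturally for inclusions of open subsets, the case $U=X$ included.

Compute the colimit in \eqref{eq:linear} over the cofinal poset of open multi-disks
(Section~\ref{sss:disks}). Up to a shift, \eqref{eq:linear} is then the map
$\colim_UC_*(U,\cL)\to C_*(X,\cL)$. It is an isomorphism by \eqref{eq:colimU},
because $C_*(-,\cL)$ preserves colimits of spaces over $X$. Hence $\gamma$ is an
equivalence, and Theorem~\ref{thm:general} is proved. \qed

\section{Riemann surfaces}\label{sec:surfaces}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{}
Take $Y=BG$, $n=2$ and $X$ a closed Riemann surface. The stack $BG$ is smooth and
perfect. The stack $S=Y^X=\LS_G(X)$ has tangent complex $C^*(X,\mathfrak g)[1]$, of
amplitude $[-1,1]$. So it is quasi-smooth, hence bounded, and
Theorem~\ref{thm:general} applies.

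The map $BG\to BG^{S^2}$ is a nil-isomorphism, and $\QCoh(BG)=\ICoh(BG)$ by
smoothness. Thus $\Sph(BG,2)$ is $\Sph_G$ with its pair of pants structure, and we
have a natural monoidal equivalence
\[
\int_X\Sph_G\simeq\cH(X,X).
\]

\subsubsection{}
It remains to recognize the right side. Since $X$ is closed,
$(X\times J)\ominus(X\times I)\simeq X\times(J\ominus I)$ for any embedding $I\hto J$
of one-dimensional multi-disks. Therefore
\[
Z(X\times I,X\times J)\simeq\big(S^{J\ominus I}\big)^\wedge_{S^J}.
\]
For $I=J=\RR$, this gives $\cH(X,X)=\ICoh_0((S\times S)^\wedge_S)=\HH(S)$ as DG
categories.

If $I\subseteq\RR$ consists of $m\geq0$ intervals, then $\RR\ominus I$ is the set
$\{0,\dots,m\}$ of gaps. The ends of the $a$-th interval lie in the gaps $a-1$ and
$a$, and the ends of $\RR$ lie in the gaps $0$ and $m$. So the $m$-fold product of
$\cH(X,X)$ is pull-push along
\[
\prod_{a=1}^m(S\times S)^\wedge_S
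\xleftarrow{\ (\on{pr}_{a-1,a})_a\ }
(S^{m+1})^\wedge_S
\xrightarrow{\ \on{pr}_{0,m}\ }
(S\times S)^\wedge_S,
\]
which is $m$-fold convolution. The associativity data agree too. Indeed, all the
spaces $J\ominus I$ and $J$ are homotopy discrete, so the grids of
Section~\ref{sss:pants} are induced by ordinary commutative diagrams of finite sets
of gaps. These are the diagrams that define the convolution algebra of the groupoid
$(S^{\bullet+1})^\wedge_S$. Hence $\cH(X,X)\simeq\HH(\LS_G(X))$ as monoidal DG
categories. \qed

\end{document}
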